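\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}

\title[Curves and thin sets of primes]
{Curves in abelian varieties and thin sets of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a curve generating an abelian variety over $\bar\F_p$ surjects
onto its $\Pi$-primary torsion, for a set $\Pi$ which omits only
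$o(\sqrt x/\log x)$ primes up to $x$, all congruent to $1$ modulo a prescribed
integer. One set $\Pi$ serves for all curves and all $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k=\bar\F_p$ and let $G$ be a semi-abelian variety over $k$, written
additively. For a torsion abelian group $H$, such as $G(k)$, and a set of
primes $\Pi$, let $H\{\Pi\}$ be the sum of the $\ell$-primary parts of $H$,
for $\ell\in\Pi$. Let $X\subset G$ be an irreducible locally closed subvariety
which \emph{generates} $G$, that is, lies in no translate of a proper algebraic
subgroup. We ask for which $\Pi$ the projection
\begin{equation}\label{eqn:map}
X(k)\to G(k)\{\Pi\}
\end{equation}
is surjective. In terms of the complement $\Sigma$ of $\Pi$, this means that
$G(k)=X(k)+G(k)\{\Sigma\}$. Bogomolov and Tschinkel \cite{bt} found such a set
$\Pi$ of positive density for curves in abelian varieties. Poonen \cite{poonen}
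found one of density $1$, for any given $X$ and $G$. Our main result is:

\begin{thm}\label{thm:main}
Let $M\in\N$ and $\eps>0$, and let $\mathsf S$ be a set of primes with
\begin{equation}\label{eqn:S}
\liminf_{x\to\infty}\frac{\#\{\ell\in\mathsf S:\ell\le x\}}{\log x}=0.
\end{equation}
There is a set of primes $\Pi$, containing $\mathsf S$ and every prime
$\ell\not\equiv1\bmod M$, whose complement $\Sigma$ satisfies
\begin{equation}\label{eqn:thin}
\sum_{\ell\in\Sigma}\frac{\log\ell}{\sqrt\ell}<\eps,
\end{equation}
and such that for every $p$, every semi-abelian variety $G$ over $k=\bar\F_p$
and every subvariety $X$ generating $G$ the following hold.
\begin{enumerate}
\item The map $X(k)\to G(k)\{\Pi\}$ is surjective, and its fibers are Zariski
dense in $X$.
\item $G(k)=\bigcup_m m\cdot X(k)$, where $m$ runs over the positive integers
all of whose prime factors lie in $\Sigma$.
\end{enumerate}
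\end{thm}

By \eqref{eqn:thin}, only $o(\sqrt x/\log x)$ primes up to $x$ are missing from
$\Pi$. In \cite{bt} the multiplier $m$ is congruent to $1$ modulo $M$; here each
of its prime factors is.

The explicit set $\Pi=\{\ell\not\equiv1\bmod M\}$ is thus admissible for all $X$
and $G$. For a curve in its Jacobian one can even find the preimage of a point
over the field of definition of that point, and the class of $1$ is exactly
the one that has to be left out:

\begin{thm}\label{thm:finite}
Let $C$ be a smooth projective curve over $k$ of genus $\mathsf g\ge2$,
embedded in its Jacobian $J$ by means of a base point. Let $M\in\N$ and let
$\Pi$ be a set of primes. There is a finite field of definition $\F_q$ with the
following properties.
\begin{enumerate}
\item If $\Pi$ contains only finitely many primes $\ell\equiv1\bmod M$, then
$C(K)\to J(K)\{\Pi\}$ is surjective for every field $\F_q\subset K\subset k$,
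finite or infinite.
\item If $\Pi$ contains all but finitely many primes $\ell\equiv1\bmod M$, then
this map is surjective for no finite field $K\supset\F_q$.
\end{enumerate}
\end{thm}

Every union of residue classes modulo $M$ falls under one of the two cases.
Over $k$ itself we have the following converse to Theorem~\ref{thm:main}.

\begin{thm}\label{thm:obstr}
Assume that $\dim X<\dim G$ and that \eqref{eqn:map} is surjective. Then the
complement $\Sigma$ of $\Pi$ is infinite. If $G$ is a torus or a supersingular
abelian variety, then $\Sigma$ contains infinitely many primes
$\ell\equiv1\bmod M$, for every $M\in\N$.
\end{thm}

We do not know whether $\Sigma$ can be made arbitrarily thin. At the end of
Section~\ref{sect:appl} we explain what stands in the way of lowering the
exponent $1/2$.

\section{Orders of Jacobians}\label{sect:orders}

In this section and the next, $C$ is a smooth projective geometrically
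irreducible curve over $\F_q$ of genus $\mathsf g\ge0$, the curve
$C_\circ\subset C$ is the complement of $s\ge0$ rational points, and
$c_0\in C_\circ(\F_q)$. Let $J$ be the generalized Jacobian for the reduced
modulus $C\setminus C_\circ$ (see \cite{serre}), and let $\iota:C_\circ\to J$
send $c$ to $[c-c_0]$. We assume $J\ne0$. Since $J$ is an extension of the
Jacobian of $C$ by a split torus,
\begin{equation}\label{eqn:order}
|J(\F_{q^n})|=\prod_{i=1}^h|\alpha_i^n-1|.
\end{equation}
Here the $\alpha_i$ are the $2\mathsf g$ Frobenius eigenvalues of $C$, of
absolute value $\sqrt q$, together with $\max(s-1,0)$ copies of $q$. They are
integers of a Galois number field $L$, and $\Gal(L/\Q)$ permutes them,
preserving absolute values. After extending $\F_q$ by the number of roots of
unity in $L$, we may and do assume that
\begin{equation}\label{eqn:neat}
\alpha_i/\alpha_j\text{ is a root of unity only if }\alpha_i=\alpha_j.
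\end{equation}
Distinct conjugates $\alpha,\beta$ among the $\alpha_i$ are then
multiplicatively independent. Indeed, $\alpha^u=\beta^v$ forces $u=v$ because
$|\alpha|=|\beta|>1$, and then $u=0$ by \eqref{eqn:neat}.

By a \emph{pair} we mean $\nu=(i,\lambda)$, where $\lambda$ is a maximal ideal
of $\cO_L$ not containing $\alpha_i$. Let $\ell(\nu)$ be the prime below
$\lambda$ and $d(\nu)$ the multiplicative order of $\alpha_i$ modulo $\lambda$.
Define the \emph{weight}
$$
w_n(\nu)=v_\lambda(\alpha_i^n-1)\,\frac{\log|\cO_L/\lambda|}{[L:\Q]}.
$$
It is nonzero exactly when $d(\nu)\mid n$. At most $h[L:\Q]$ pairs lie over any
prime. Taking the norm of the rational integer $\prod_i(\alpha_i^n-1)$, we get
\begin{equation}\label{eqn:weights}
\log|J(\F_{q^n})\{\Pi\}|=\sum_{\ell(\nu)\in\Pi}w_n(\nu)
\end{equation}
for every set of primes $\Pi$.

We quote two results. The first is the case $(u,v)=(\alpha^n,\beta^n)$ of
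\cite[Proposition 2]{cz}, which extends \cite{bcz} to number fields. The second
combines Theorem 6 and Corollary 2 of \cite{ford}.

\begin{lemm}[Corvaja--Zannier]\label{lemm:cz}
If $\alpha,\beta\in\cO_L\setminus\{0\}$ are multiplicatively independent, then
$\log|\cO_L/(\alpha^n-1,\beta^n-1)|=o(n)$ as $n\to\infty$.
\end{lemm}

\begin{lemm}[Ford]\label{lemm:ford}
Fix $c>1$. For large $y$ and $x\ge y^2$, the number of primes $\ell\le x$ such
that $\ell-1$ has a divisor in $(y,cy]$ is
$O_c\bigl(x(\log x)^{-1}(\log y)^{-\delta}\bigr)$, where $\delta=0.086\ldots$.
\end{lemm}

The key point is part (3) of the next lemma. It shows that almost all of
$|J(\F_{q^n})|$ comes from primes which behave like the prime factors of
$q^n-1$.

\begin{lemm}\label{lemm:weights}
There is a constant $\kappa>0$, depending only on $J/\F_q$, such that
$\log|J(\F_{q^n})|\le\kappa n$ for all $n$, and the following hold.
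\begin{enumerate}
\item For a fixed pair $\nu$, we have $w_n(\nu)=O(\log 2n)$.
\item Let $D$ be a set of divisors of $n$. The sum of $w_n(\nu)$ over the pairs
for which $d(\nu)$ divides an element of $D$ is at most
$\kappa\bigl(\log2n+\sum_{d\in D}d\bigr)$.
\item The sum of $w_n(\nu)$ over the pairs with $d(\nu)\nmid\ell(\nu)-1$ is
$o(n)$.
\end{enumerate}
\end{lemm}

\begin{proof}
By \eqref{eqn:order}, $\log|J(\F_{q^n})|\le2hn\log q$. Recall that if
$\lambda\mid\ell$ and $v_\lambda(z-1)>v_\lambda(\ell)/(\ell-1)$, then
\begin{equation}\label{eqn:lte}
v_\lambda(z^u-1)=v_\lambda(z-1)+v_\lambda(u)\qquad(u\in\N).
\end{equation}
Given $\nu=(i,\lambda)$, choose $d_0\in\N$ with
$v_\lambda(\alpha_i^{d_0}-1)>v_\lambda(\ell)$. Then
$$
v_\lambda(\alpha_i^n-1)\le v_\lambda(\alpha_i^{d_0n}-1)
=v_\lambda(\alpha_i^{d_0}-1)+v_\lambda(n),
$$
which proves (1).

In (2), the finitely many pairs over $2$ and over primes ramified in $L$
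contribute $O(\log2n)$, by (1). For any other pair with $d(\nu)\mid d\in D$,
formula \eqref{eqn:lte} applies to $z=\alpha_i^d$ and gives
$v_\lambda(\alpha_i^n-1)\le v_\lambda(\alpha_i^d-1)+v_\lambda(n)$. So these
pairs contribute at most $\sum_{d\in D}\log|J(\F_{q^d})|+h\log n$. This proves
(2), with a suitable $\kappa\ge2h\log q$.

For (3), let $\nu=(i,\lambda)$ lie over $\ell$, with $d(\nu)\nmid\ell-1$. Then
$\alpha_i^\ell\not\equiv\alpha_i\bmod\lambda$. Choose $\sigma\in\Gal(L/\Q)$
which fixes $\lambda$ and induces $z\mapsto z^\ell$ on $\cO_L/\lambda$. The
conjugate $\beta=\sigma(\alpha_i)$ differs from $\alpha_i$, and
$$
v_\lambda(\beta^n-1)=v_\lambda(\alpha_i^n-1),
$$
because $\sigma(\lambda)=\lambda$. The sum in (3) is therefore at most
$$
\frac1{[L:\Q]}\sum_{i=1}^h\sum_\beta\log|\cO_L/(\alpha_i^n-1,\beta^n-1)|,
$$
where $\beta$ runs over the conjugates of $\alpha_i$ other than $\alpha_i$.
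Each term is $o(n)$ by Lemma~\ref{lemm:cz}.
\end{proof}

\begin{prop}\label{prop:cong}
Let $M\in\N$ and $\eta>0$. Let $\Pi$ be a set of primes containing only
finitely many primes $\ell\equiv1\bmod M$. There is an $n_0\in\N$ such that
$$
|J(\F_{q^n})\{\Pi\}|\le q^{\eta n}\quad\text{for all multiples $n$ of $n_0$.}
$$
\end{prop}

\begin{proof}
Choose $j\in\N$ with $\kappa\sum_{r\mid M}r^{-j}\le\frac12\eta\log q$, the sum
being over primes. Let $n$ be a multiple of $M^{j+1}$. We estimate
\eqref{eqn:weights}. The finitely many pairs with $\ell(\nu)\in\Pi$ and
$\ell(\nu)\equiv1\bmod M$, and the pairs with $d(\nu)\nmid\ell(\nu)-1$,
contribute $o(n)$, by parts (1) and (3) of Lemma~\ref{lemm:weights}.

For any other pair of nonzero weight, $d(\nu)$ divides both $n$ and
$\ell(\nu)-1$, while $M\nmid\ell(\nu)-1$. Thus $v_r(d(\nu))<v_r(M)$ for some
prime $r\mid M$, and so $d(\nu)\mid n/r^j$. By part (2), these pairs contribute
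at most $\kappa\log2n+\frac12\eta n\log q$. We take for $n_0$ a large multiple
of $M^{j+1}$.
\end{proof}

\begin{prop}\label{prop:thin}
Let $M,n_1\in\N$ and $\eps>0$, and let $\mathsf S$ satisfy \eqref{eqn:S}. There
are arbitrarily large multiples $n$ of $n_1$ for which one can find a finite
set $B$ of primes $\ell\equiv1\bmod M$, disjoint from $\mathsf S$, with
$$
\sum_{\ell\in B}\frac{\log\ell}{\sqrt\ell}<\eps
\qquad\text{and}\qquad
[J(\F_{q^n}):J(\F_{q^n})\{B\}]\le q^{n/3}.
$$
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:cong} to the set of primes $\ell\not\equiv1\bmod M$,
with $\eta=1/12$. We may assume that $n_1$ divides the resulting $n_0$. Fix
$T\in\N$ with
$$
12\kappa n_0/T\le\tfrac1{12}\log q.
$$
For a large real number $N$, let $\cN$ be the set of multiples of $n_0$ in
$(N/2,N]$, so that $|\cN|\ge N/(3n_0)$.

Call a pair $\nu$ \emph{leading} for $n$ if $n=e\cdot d(\nu)$ for an integer
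$e\le T$. Let $B_n$ be the set of primes $\ell\equiv1\bmod M$ which lie under a
pair $\nu$ that is leading for $n$ and satisfies $d(\nu)\mid\ell-1$. Every
$\ell\in B_n$ divides $|J(\F_{q^n})|$. Hence
\begin{equation}\label{eqn:size}
\sum_{\ell\in B_n}\log\ell\le\kappa N\qquad(n\in\cN).
\end{equation}
A pair is leading for at most $T$ values of $n$. So a given prime belongs to
$B_n$ for at most $R:=h[L:\Q]T$ values of $n$. We show that, for suitable large
$N$, each of the three remaining conditions on $B=B_n$ fails for at most a
quarter of the $n\in\cN$. This will prove the proposition.

\smallskip\noindent\emph{The index.}
We have
$$
\sum_{n\in\cN}\ \sum_{e\mid n,\ e>T}\frac1e
\le\sum_{e>T}\frac N{e^2}\le\frac NT\le\frac{3n_0}T\,|\cN|.
$$
Thus the inner sum exceeds $12n_0/T$ for at most a quarter of the $n\in\cN$.
Take any other $n\in\cN$. By \eqref{eqn:weights}, the logarithm of the index is
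the total weight of the pairs with $\ell(\nu)\notin B_n$. Such a pair is of at
least one of three kinds.
\begin{itemize}
\item $\ell(\nu)\not\equiv1\bmod M$. These pairs contribute at most
$\frac n{12}\log q$, by the choice of $n_0$.
\item $\nu$ is not leading for $n$. By Lemma~\ref{lemm:weights}(2), with
$D=\{n/e:e\mid n,\ e>T\}$, these contribute at most
$\kappa\log2n+\frac n{12}\log q$.
\item $d(\nu)\nmid\ell(\nu)-1$. These contribute $o(n)$, by
Lemma~\ref{lemm:weights}(3).
\end{itemize}
For large $N$ the total is at most $\frac n3\log q$.

\smallskip\noindent\emph{The sum.}
Let $V\ge1$ be a constant. By \eqref{eqn:size}, the primes $\ell>VN^2$
contribute at most $\kappa/\sqrt V$ to $\sum_{\ell\in B_n}\log\ell/\sqrt\ell$.
The other primes of $B_n$ lie in the set $E$ of primes $\ell\le VN^2$ for which
$\ell-1$ has a divisor in $(N/(2T),N]$. By Lemma~\ref{lemm:ford},
$|E|=o(N^2/\log N)$ as $N\to\infty$. Chebyshev's estimate now gives
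$$
\sum_{\ell\in E}\frac{\log\ell}{\sqrt\ell}
\le\sum_{\ell\le N^2/V}\frac{\log\ell}{\sqrt\ell}
+|E|\,\frac{\sqrt V\log(VN^2)}N
\le\frac{c_1N}{\sqrt V}+o(N),
$$
with an absolute constant $c_1$. Each prime occurs in at most $R$ of the sets
$B_n$. Therefore
$$
\frac1{|\cN|}\sum_{n\in\cN}\ \sum_{\ell\in B_n}\frac{\log\ell}{\sqrt\ell}
\le\frac{\kappa+3c_1n_0R}{\sqrt V}+o(1).
$$
Fix $V$ so that the first term on the right is less than $\eps/8$. For large
$N$ the average is less than $\eps/4$, and the inner sum is at least $\eps$ for
at most a quarter of the $n\in\cN$.

\smallskip\noindent\emph{The set $\mathsf S$.}
By \eqref{eqn:size}, all primes in $B_n$ are at most $\exp(\kappa N)$. So $B_n$
meets $\mathsf S$ for at most
$R\cdot\#\{\ell\in\mathsf S:\ell\le\exp(\kappa N)\}$ values of $n\in\cN$. By
\eqref{eqn:S}, there are arbitrarily large $N$ for which this is at most
$|\cN|/4$.
\end{proof}

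\begin{rem}
Greatest common divisor bounds were applied to Frobenius eigenvalues by Luca
and Shparlinski \cite{ls}, in order to estimate the exponent of an elliptic
curve over extension fields. The use of divisors of shifted primes to get past
the square root in questions on multiplicative orders is taken from Erd\H os
and Murty \cite{em}; see also \cite{fls} and \cite{fs}.
\end{rem}

\section{Points on curves}\label{sect:curves}

We keep the notation of Section~\ref{sect:orders} and put
$b=2\mathsf g+2s+1$. The following consequence of Weil's theorem is standard.

\begin{lemm}\label{lemm:weil}
Let $F$ be an extension of $\F_q$ with $Q$ elements, and let $H\subset J(F)$ be
a subgroup of index $I$. For every $y\in J(F)$,
$$
\Bigl|\#\{c\in C_\circ(F):\iota(c)\in y+H\}-\frac QI\Bigr|\le b\sqrt Q.
$$
\end{lemm}

\begin{proof}
The ray class group of $F(C)$ modulo $C\setminus C_\circ$ is the product of its
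degree zero part $J(F)$ and the group generated by $c_0$. Extend a nontrivial
character $\chi$ of $J(F)$ by $\chi(c_0)=1$. The $L$-function of the associated
primitive character is a polynomial of degree at most $2\mathsf g-2+s$, whose
inverse roots have absolute value $\sqrt Q$ (see \cite[Chapter 9]{rosen}). Its
linear coefficient differs from $\sum_{c\in C_\circ(F)}\chi(\iota(c))$ by at
most $s$ terms of absolute value $1$. So this sum is at most $b\sqrt Q$ in
absolute value. Likewise $\bigl||C_\circ(F)|-Q\bigr|\le b\sqrt Q$. The claim
follows from orthogonality of the characters of $J(F)/H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Choose a field of definition satisfying \eqref{eqn:neat}; here $s=0$. In case
(1), Proposition~\ref{prop:cong} allows us to enlarge it so that
$$
|J(K)\{\Pi\}|\le|K|^{1/4}\quad\text{and}\quad|K|>b^4
$$
for all its finite extensions $K$. Apply Lemma~\ref{lemm:weil} to the kernel of
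the projection $J(K)\to J(K)\{\Pi\}$. Every fiber of $C(K)\to J(K)\{\Pi\}$ has
at least $|K|^{3/4}-b|K|^{1/2}>0$ elements. An infinite $K$ is a union of such
finite fields, so the claim holds for it as well.

In case (2) we apply Proposition~\ref{prop:cong} to the complement of $\Pi$.
After enlarging $\F_q$ we have, for every finite extension $K$ with $Q$
elements,
$$
|J(K)\{\Pi\}|\ge Q^{-1/4}(\sqrt Q-1)^{2\mathsf g}
>Q+1+2\mathsf g\sqrt Q\ge|C(K)|.
$$
The middle inequality holds for large $Q$ because $\mathsf g\ge2$.
\end{proof}

\begin{coro}\label{coro:block}
Let $M,n_1\in\N$ and $\eps>0$, and let $\mathsf S$ satisfy \eqref{eqn:S}. There
are a multiple $n$ of $n_1$ and a finite set $B$ of primes
$\ell\equiv1\bmod M$, disjoint from $\mathsf S$, such that
$\sum_{\ell\in B}\log\ell/\sqrt\ell<\eps$ and
\begin{equation}\label{eqn:block}
J(\F_{q^n})=\iota(C_\circ(\F_{q^n}))+J(\F_{q^n})\{B\}.
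\end{equation}
\end{coro}

\begin{proof}
Take $n$ and $B$ from Proposition~\ref{prop:thin}, with $q^{n/6}>b$. By
Lemma~\ref{lemm:weil}, every coset of $J(\F_{q^n})\{B\}$ meets the image of
$C_\circ(\F_{q^n})$.
\end{proof}

\begin{rem}
The proof of Theorem~\ref{thm:finite}(1) also shows equidistribution. For
finite $K\supset\F_q$, every fiber has $(1+O(|K|^{-1/4}))|K|/|J(K)\{\Pi\}|$
elements. The field $\F_q$ is not effective, since Lemma~\ref{lemm:cz} rests on
the Subspace Theorem.
\end{rem}

\section{Subvarieties of semi-abelian varieties}\label{sect:semi}

We may assume $G\ne0$. The general case reduces to that of curves.

\begin{lemm}\label{lemm:curve}
If $X$ generates $G$, then $X$ contains an irreducible curve which
generates $G$.
\end{lemm}

\begin{proof}
Fix $x_0\in X(k)$ and a prime $r\ne p$. The subgroup generated by $X-x_0$ is
closed, so it is all of $G$. Hence there is a finite set $Z\subset X(k)$,
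containing $x_0$, such that $Z-x_0$ generates a group containing $G[r]$. By
Bertini's theorem (see, e.g., \cite{cp}), some irreducible curve $Y\subset X$
contains $Z$. The subgroup $G'$ generated by $Y-x_0$ is closed and connected,
and it contains $G[r]$. Since $G'(k)$ is divisible, the semi-abelian variety
$G/G'$ has no $r$-torsion. So $G'=G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In all characteristics together there are, up to isomorphism, only countably
many triples $(C_\circ/\F_q,c_0,u)$, where $C_\circ$ and $c_0$ are as in
Section~\ref{sect:orders} and $u\in\N$. Number them by $j=1,2,\ldots$. To the
$j$th triple apply Corollary~\ref{coro:block}, with $Mu$, $u$ and $2^{-j}\eps$
in place of $M$, $n_1$ and $\eps$. Let $B_j$ be the resulting set of primes.
Put $\Sigma=\bigcup_jB_j$ and let $\Pi$ be its complement. Then
\eqref{eqn:thin} holds, and $\Pi$ contains $\mathsf S$ and all primes
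$\ell\not\equiv1\bmod M$.

Now let $X$ generate $G$, and let $a\in G(k)$. Let $C_\circ$ be the smooth
locus of a curve given by Lemma~\ref{lemm:curve}. Choose $c_0\in C_\circ(k)$,
and a field of definition $\F_q$ satisfying the assumptions of
Section~\ref{sect:orders}. By the universal property of the generalized
Jacobian \cite[Chapter V]{serre}, there is a homomorphism $\psi:J\to G$ over
$k$ with
$$
c=c_0+\psi(\iota(c))\qquad(c\in C_\circ(k)).
$$
The reduced modulus suffices here because $G$ has no nontrivial connected
unipotent subgroup. Since $C_\circ$ generates $G$, the map $\psi$ is
surjective. Choose $y\in J(k)$ with $\psi(y)=a-c_0$.

Let $u$ be a multiple of the order of $a$ such that $y\in J(\F_{q^u})$, and let
$j$ be the number of the triple $(C_\circ/\F_q,c_0,u)$. By \eqref{eqn:block},
there is a point $c\in C_\circ(k)$ with $\iota(c)-y\in J(k)\{B_j\}$. Applying
$\psi$, we get
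$$
t:=c-a\in G(k)\{B_j\}\subset G(k)\{\Sigma\}.
$$
Thus $c$ and $a$ have the same image in $G(k)\{\Pi\}$, which proves
surjectivity. Every nonempty open subset of $X$ also generates $G$, and hence
meets every fiber. This proves (1).

The primes of $B_j$ are congruent to $1$ modulo $u$, so the orders of $t$ and
$a$ are coprime. Let $m$ be a positive power of the order of $t$ which is
congruent to $1$ modulo the order of $a$. All prime factors of $m$ lie in
$\Sigma$, and $m\cdot c=m\cdot a+m\cdot t=a$. This proves (2).
\end{proof}

\begin{rem}
For curves, the surjectivity of \eqref{eqn:map} is due to Anderson and Indik
\cite{ai} when $\Pi$ is a single prime, and to Pop and Sa\"{\i}di \cite{ps}
when $\Pi$ is finite. Theorem~\ref{thm:main} extends this to \emph{every} set
satisfying \eqref{eqn:S}. The passage from surjectivity to multiples is as in
\cite{bt}, and the setting of arbitrary generating subvarieties is that of
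\cite{poonen}. The appeal to Weil's theorem is also not new; see \cite{ai} and
\cite{poonen}. What we add is the control, in Section~\ref{sect:orders}, of the
primes that have to be removed.
\end{rem}

\section{Obstructions}\label{sect:obstr}

Let $G$ and $X\subset G$ be defined over $\F_q$, with
$\dim X<\mathsf d:=\dim G$. We identify $\Gal(k/\F_q)$ with $\prod_r\Z_r$, the
product over all primes $r$.

\begin{prop}\label{prop:fixed}
Let $r_1,\ldots,r_s$ be distinct primes. Let $\sigma_i$ be a nontrivial element
of $\Z_{r_i}\subset\Gal(k/\F_q)$, and let $K_i$ be its fixed field. Then
$$
X(k)+G(K_1)+\cdots+G(K_s)\ne G(k).
$$
\end{prop}

\begin{proof}
Fix an integer $T>s\mathsf d$ and put $I=\{0,\ldots,T-1\}^s$. For $u\in I$
write $\sigma^u=\sigma_1^{u_1}\cdots\sigma_s^{u_s}$. Consider the homomorphism
$$
\rho:G(k)\to G^I(k),\qquad a\mapsto(\sigma^u(a))_{u\in I}.
$$
It maps $X(k)$ into $X^I$. It maps $G(K_i)$ into the algebraic subgroup of
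tuples which do not depend on $u_i$, of dimension $\mathsf dT^{s-1}$. So the
image of $X(k)+\sum_iG(K_i)$ lies in a closed subset of dimension at most
$$
(\mathsf d-1)T^s+s\mathsf dT^{s-1}<\mathsf dT^s=\dim G^I.
$$
It remains to show that $\rho(G(k))$ is Zariski dense.

Let $K$ be the fixed field of $\prod_i\Z_{r_i}$. It is an infinite algebraic
extension of $\F_q$. The $\sigma^u$ are distinct elements of $\Gal(k/K)$, so
they remain distinct in $\Delta=\Gal(K'/K)$ for some finite extension $K'/K$.
The Weil restriction $W$ of $G$ from $K'$ to $K$ becomes $G^\Delta$ over $k$.
Under this identification, $W(K)$ consists of the tuples
$(\gamma(a))_{\gamma\in\Delta}$ with $a\in G(K')$. Since $W$ is geometrically
irreducible and $K$ contains arbitrarily large finite fields, $W(K)$ is Zariski
dense, by the Lang--Weil estimate. Projecting to the coordinates
$\sigma^u|_{K'}$, we see that $\rho(G(K'))$ is dense in $G^I$.
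\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstr}]
By assumption, $G(k)=X(k)+G(k)\{\Sigma\}$. The Galois group acts on the
$\ell$-primary part $G(k)\{\ell\}$ through $\GL_e(\Z_\ell)$, for some
$e\le2\mathsf d$. So $\Z_r$ acts trivially on $G(k)\{\ell\}$ unless
\begin{equation}\label{eqn:divides}
r\ \Big|\ \ell\prod_{i=1}^{2\mathsf d}(\ell^i-1).
\end{equation}
By Proposition~\ref{prop:fixed} with $s=1$, for every prime $r$ some
$\ell\in\Sigma$ satisfies \eqref{eqn:divides}. Hence $\Sigma$ is infinite.

Now let $G$ be a torus or a supersingular abelian variety. After enlarging
$\F_q$, the Frobenius acts on $G(k)$ as multiplication by an integer, namely
$q$ or $\sqrt q$. Also $G(k)\{p\}=0$. So the Galois group acts on each
$G(k)\{\ell\}$ through $\Z_\ell^\times$. In particular, if $r\ne\ell$ and
$e\ge v_r(\ell-1)$, then $r^e\Z_r$ acts trivially on $G(k)\{\ell\}$.

Suppose that $\Sigma$ contains only finitely many primes $\ell\equiv1\bmod M$.
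Let $E$ consist of these and of the prime divisors of $M$. Choose a prime $r_0$
not dividing $\prod_{\ell\in E}\ell(\ell-1)$. Then $r_0\nmid M$, and $\Z_{r_0}$
acts trivially on $G(k)\{E\}$. If $\ell\in\Sigma\setminus E$, there is a prime
$r\mid M$ with $v_r(\ell-1)<v_r(M)$. Since $r\ne\ell$, the group $M\Z_r$ acts
trivially on $G(k)\{\ell\}$. Thus $G(k)\{\Sigma\}$ lies in the sum of the fixed
subgroups of $\Z_{r_0}$ and of the $M\Z_r$, for $r\mid M$. This contradicts
Proposition~\ref{prop:fixed}.
\end{proof}

\begin{rem}
The triviality of the action of $\Z_r$ outside \eqref{eqn:divides} is the
observation used in \cite{bt} to construct $\Pi$. Here it shows that
\eqref{eqn:map} is not surjective for the set of all $\ell$ satisfying
\eqref{eqn:divides}, whose density tends to $0$ as $r\to\infty$. The first
assertion of Theorem~\ref{thm:obstr} is close to a theorem of Boxall
\cite{boxall}, whose proof also compares a torsion point with its Galois
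conjugates. We do not know whether the second assertion holds for every $G$.
\end{rem}

\section{Applications}\label{sect:appl}

Throughout this section, $X$ generates $G$.

\begin{coro}
Assume that $G$ is a torus or a supersingular abelian variety, and that
$\dim X<\dim G$. Let $\Pi$ be the set of primes in a union of residue classes
modulo $M$. Then $X(k)\to G(k)\{\Pi\}$ is surjective if and only if the class
of $1$ is not among them.
\end{coro}

\begin{proof}
Surjectivity is inherited by subsets of $\Pi$. Combine
Theorems~\ref{thm:main} and~\ref{thm:obstr}.
\end{proof}

\begin{coro}
Let $f$ be a nonzero integer polynomial with a root in a cyclotomic field, for
example any quadratic polynomial. Then
$$
G(k)=\bigcup_{n\in\N}f(n)\cdot X(k).
$$
\end{coro}

\begin{proof}
Choose $M$, divisible by the leading coefficient of $f$, such that $f$ has a
root in $\Q(\zeta_M)$. Then $f$ has a root in $\Z_\ell$ for every prime
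$\ell\equiv1\bmod M$. Let $a\in G(k)$. Choose $n_1\in\N$ with $f(n_1)\ne0$ and
$y\in G(k)$ with $f(n_1)\cdot y=a$. Let $u$ be the order of $y$. By
Theorem~\ref{thm:main}(1), there is a point $y+t\in X(k)$ such that all prime
factors of the order $u'$ of $t$ are congruent to $1$ modulo $Mu$. In
particular, $u$ and $u'$ are coprime, and $f$ has a root modulo $u'$. Choose
$n\in\N$ with $n\equiv n_1\bmod u$ and $f(n)\equiv0\bmod u'$. Then
$f(n)\cdot(y+t)=a$.
\end{proof}

\begin{rem}
By \cite{boxall}, a curve of genus at least $2$ in an abelian variety $A$ over
$k$ contains only finitely many points of $A(k)\{\Sigma\}$ when $\Sigma$ is
finite. Theorem~\ref{thm:main}(1), applied to the fiber over $0$, shows that
finiteness of $\Sigma$ cannot be weakened to \eqref{eqn:thin}.
\end{rem}

The strongest statement compatible with Theorem~\ref{thm:obstr} would be that
the counting function of $\Sigma$ can tend to infinity as slowly as one likes.
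We have not proved this. Our construction gives more than
Theorem~\ref{thm:main} asserts: by \eqref{eqn:block}, for every curve $C_\circ$
as in Section~\ref{sect:orders} the map $C_\circ(F)\to J(F)\{\Pi\}$ is
surjective for infinitely many finite fields $F$. In this form, any improvement
of the exponent would have the following arithmetic consequence.

Take $C_\circ=\mathbb P^1\setminus\{0,1,\infty\}$, so that $J=\mathbb G_m^2$.
Since $|C_\circ(\F_{p^n})|=p^n-2$, surjectivity over $\F_{p^n}$ forces the
$\Sigma$-part of $p^n-1$ to be at least $\sqrt{p^n-1}$. Suppose that $\Sigma$
has $O(x^\theta)$ elements up to $x$, and let $y$ be the largest prime power
dividing $p^n-1$. Then $y^\theta\log y\gg n$. If $\theta<1/2$, it follows that
$y>n^{2+\eta}$ for some $\eta>0$ and infinitely many $n$. We know of no such
result. Murty and Wong \cite{mw} proved that $y\gg n^{2-\eta}$ for every
$\eta>0$; for the largest prime factor, see \cite{jaswal}. It would be
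interesting to know whether this difficulty can be avoided over $k$.

\end{document}
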